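\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Hurwitz's theorem for Diophantine approximation with weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
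\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}{{\pmb\sigma}}
\newcommand{\br}{{\pmb\rho}}

\begin{document}

\maketitle

\begin{abstract}
  We study the best constant in the weighted Dirichlet theorem for simultaneous approximation and for one linear form. In every dimension, as the largest weight tends to $1$, this constant lies between $1/3-o(1)$ and $1/\sqrt5+o(1)$. In particular, its supremum over all weights does not decay with the dimension. For the corresponding problem about lattices we find the exact limit, $1/\sqrt5$, for any number of forms and variables.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 1891 A.\,Hurwitz showed that
\[\liminf_{q\to\infty}\ q\min_{p\in\Z}|q\theta-p|\leq\frac1{\sqrt5}\]
for every real $\theta$, with equality for the golden ratio. By A.\,A.\,Markov's theorem, the values of this lower limit that exceed $1/3$ form a sequence converging to $1/3$ (see \cite{cusick_flahive}).

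For $n$ linear forms in $m$ variables, measured in the sup-norm, the analogue of Hurwitz's constant is unknown whenever $m+n\geq3$. For $m=1$ H.\,Davenport \cite{davenport} identified it with the reciprocal of the critical determinant of a star body, and showed that the transposed problem has the same constant. For $m=1$, $n=2$ J.\,W.\,S.\,Cassels \cite{cassels} obtained the lower bound $2/7$. The classical lower bounds for larger $n$ come from number fields of degree $n+1$ and decrease rapidly.

The same question can be asked when the coordinates carry weights. On the level of exponents, the weighted problem and its transpose are linked by the transference theorems of O.\,N.\,German \cite{german}. Less is known on the level of constants. Weighted badly approximable matrices exist \cite{pollington_velani}, \cite{kleinbock_weiss_games}, so the best constant is positive, but these constructions do not aim at good values. The recent papers \cite{kleinbock}, \cite{cheung_wang_zhang}, \cite{hall_weighted} study the structure of multidimensional Lagrange spectra, in particular their Hall rays.

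One might expect each additional coordinate to cost a constant factor. Our purpose is to show that this is not so: arbitrarily many coordinates of small weight can be added at almost no cost.

Section \ref{sec:results} contains the statements. In Section \ref{sec:split} we derive the lower bounds from a theorem on trajectories of lattices, and in Section \ref{sec:upper} we prove the upper bounds. Section \ref{sec:torus} collects the facts we need about continued fractions acting on a torus. The main construction occupies Section \ref{sec:construction}. In Section \ref{sec:gap} we discuss what remains open.

\section{Weighted constants}\label{sec:results}

Let $d=m+n\geq3$, and let $\bs=(\sigma_1,\ldots,\sigma_m)$, $\br=(\rho_1,\ldots,\rho_n)$ satisfy
\[\sigma_1\geq\ldots\geq\sigma_m>0,\qquad\rho_1\geq\ldots\geq\rho_n>0,\qquad\sum_j\sigma_j=\sum_i\rho_i=1.\]
As in \cite{german}, we write $|\vec q|_\bs=\max|q_j|^{1/\sigma_j}$ and $|\vec p|_\br=\max|p_i|^{1/\rho_i}$. We use $|\cdot|$ for the sup-norm of a vector and $\|\cdot\|$ for the Euclidean norm of a matrix.

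\begin{definition}
  For $\Theta\in\R^{n\times m}$ put
  \[c(\Theta)=\liminf_{\vec q\in\Z^m,\ |\vec q|\to\infty}\ \min_{\vec p\in\Z^n}|\vec q|_\bs\,|\Theta\vec q-\vec p|_\br.\]
  The \emph{weighted Hurwitz constant} is $C(\bs,\br)=\sup_\Theta c(\Theta)$.
\end{definition}

\begin{theorem}\label{t:main}
  Suppose that $m=1$ or $n=1$. For every $\eps>0$ there is $\delta=\delta(d,\eps)>0$ such that
  \[\frac13-\eps\leq C(\bs,\br)\leq\frac1{\sqrt5}+\eps\]
  for all weights with $\sigma_1,\rho_1>1-\delta$.
\end{theorem}

The small weights are not required to be comparable with one another.

\begin{corollary}\label{cor:sup}
  Suppose that $m=1$ or $n=1$. Then, whatever the dimension,
  \[\frac13\leq\sup_{\bs,\br}C(\bs,\br)\leq\frac12.\]
\end{corollary}

For instance, for every $n$ there are positive weights $\rho_i$ and real numbers $\theta_i$ such that the system
\[|q\theta_i-p_i|\leq\Big(\frac{0.333}{q}\Big)^{\rho_i},\qquad i=1,\ldots,n,\]
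has only finitely many integer solutions with $q>0$. Already for $n=2$ this constant exceeds Cassels' $2/7$.

The problem has a natural counterpart for lattices. Put
\[g_t=\diag\big(e^{-\sigma_1t},\ldots,e^{-\sigma_mt},e^{\rho_1t},\ldots,e^{\rho_nt}\big),\]
\[\cP_c=\big\{(\vec x,\vec y)\in\R^m\times\R^n\ \big|\ |\vec x|_\bs<c,\ |\vec y|_\br<1\big\}.\]

\begin{definition}
  For a unimodular lattice $\La\subset\R^d$ let $c(\La)$ be the supremum of $c\geq0$ such that $\cP_c$ contains no nonzero point of $g_t\La$ for all large $t$. Put $C^\ast(\bs,\br)=\sup_\La c(\La)$.
\end{definition}

The lattice $\La_\Theta=\{(\vec q,\Theta\vec q-\vec p)\mid\vec q\in\Z^m,\ \vec p\in\Z^n\}$ has $c(\La_\Theta)=c(\Theta)$. Hence $C\leq C^\ast$.

\begin{theorem}\label{t:lattices}
  For all $m$ and $n$,
  \[\lim_{\sigma_1,\rho_1\to1}C^\ast(\bs,\br)=\frac1{\sqrt5}.\]
\end{theorem}

Thus the upper bound in Theorem \ref{t:main} cannot be improved by an argument valid for all lattices. We do not close the gap between $1/3$ and $1/\sqrt5$ for $C$ itself, and we prove nothing new for equal weights.

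\section{Split lattices}\label{sec:split}

Put $k=d-2$ and reorder the coordinates as $(x,y,\vec z)\in\R\times\R\times\R^k$, where $x$ has weight $\sigma_1$ and $y$ has weight $\rho_1$. Then
\[g_t=\diag(h_t,D_t),\qquad h_t=\diag(e^{-\sigma_1t},e^{\rho_1t}).\]
If $\sigma_1,\rho_1>1-\delta$, the diagonal entries of $D_t$ lie between $e^{-\delta|t|}$ and $e^{\delta|t|}$. As $\delta\to0$, the parallelepiped $\cP_c$ tends to
\[\cP_c^0=\{|x|<c,\ |y|<1,\ |\vec z|<1\}.\]

\subsection{Block coordinates}

For $B\in\GL_2(\R)$, $E\in\GL_k(\R)$, $U\in\R^{2\times k}$, $S\in\R^{k\times2}$ put
\[\La(B,U,E,S)=
  \begin{pmatrix}I&0\\S&I\end{pmatrix}
  \begin{pmatrix}B&0\\0&E\end{pmatrix}
  \begin{pmatrix}I&U\\0&I\end{pmatrix}\Z^d.\]
Its points are $(B\xi,E\vec f+SB\xi)$, where $\xi=\vec r+U\vec f$, $\vec r\in\Z^2$, $\vec f\in\Z^k$. It depends on $U$ only modulo integer matrices, and
\begin{align}
  \La(B,U,E,S)&=\La(BM,M^{-1}U,E,S)\quad\text{ for }M\in\SL_2(\Z),\label{eq:basis}\\
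  g_t\La(B,U,E,S)&=\La(h_tB,U,D_tE,D_tSh_t^{-1}).\label{eq:flow}
\end{align}
The next identity, which we call a \emph{switch}, changes $E$ without changing the lattice.

\begin{lemma}\label{l:switch}
  Let $W\in\Z^{k\times2}$, and let $I-UW$ be invertible. Then $\La(B,U,E,S)=\La(B',U',E',S')$, where
  \[\begin{aligned}
    B'&=B(I-UW), & U'&=(I-UW)^{-1}U,\\
    E'&=E(I-WU)^{-1},\quad & S'&=S-E'WB^{-1}.
  \end{aligned}\]
\end{lemma}

\begin{proof}
  The map $(\vec r,\vec f)\mapsto(\vec r,\vec f')$ with $\vec f'=\vec f+W\vec r$ is a bijection of $\Z^d$. Put $\xi'=\vec r+U'\vec f'$. Since $\vec f'=(I-WU)\vec f+W\xi$, we have
  \begin{equation}\label{eq:switch}
    \xi=(I-UW)\xi',\qquad E\vec f=E'\vec f'-E'W\xi.
  \end{equation}
  Hence $B\xi=B'\xi'$ and $E\vec f+SB\xi=E'\vec f'+S'B'\xi'$.
\end{proof}

\subsection{Trajectories near split lattices}

We call a planar lattice $L$ \emph{$\kappa$-admissible} if $|xy|\geq\kappa\det L$ at all its nonzero points. Diagonal maps preserve this property. So does passing to the dual lattice, which is a multiple of $L$ turned through a right angle.

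\begin{definition}
  Given $\kappa>0$ and $E_\ast\in\GL_k(\R)$, let $\cK(\kappa,E_\ast)$ be the set of unimodular lattices of the form
  \[\La(B,U,E_\ast,0)\qquad\text{or}\qquad\La(B,0,E_\ast,S),\]
  where $B\Z^2$ is $\kappa$-admissible. We call them \emph{split lattices} of the first and the second kind.
\end{definition}

We say that $\La$ is \emph{$\eps$-close} to $\La'$ if $\La=h\La'$ with $\|h-I\|\leq\eps$.

\begin{theorem}\label{t:trajectory}
  Let $E_\ast\in\GL_k(\R)$, $\eps>0$ and $0<\kappa<1/3$. There is $\delta>0$ such that the following holds whenever $\sigma_1,\rho_1>1-\delta$.

  \textup{(i)} If $m=1$, there is $\Theta$ such that $g_t\La_\Theta$ is $\eps$-close to a lattice in $\cK(\kappa,E_\ast)$ for all large $t$.

  \textup{(ii)} For any $m$ and $n$ there is a unimodular lattice $\La$ such that $g_t\La$ is $\eps$-close to a lattice in $\cK(1/\sqrt5,E_\ast)$ for all large $t$.
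\end{theorem}

The difficulty is that, by \eqref{eq:flow}, the matrix $E$ slowly drifts away from $E_\ast$. We cancel the drift by infinitely many switches, each made at a moment when $U$ is small. This device was suggested by a construction of Z.\,W.\,Wang and Y.\,Wei \cite[Theorem C]{wang_wei}. They mix a neutral coordinate with a hyperbolic one, and obtain a bounded orbit that passes from one kind of reducible lattices to another.

\subsection{Lower bounds in Theorems \ref{t:main} and \ref{t:lattices}}

Fix $\alpha>1$ and take $E_\ast=\alpha I$. In a lattice from $\cK(\kappa,E_\ast)$ we have $|\det B|=\alpha^{-k}$, and every nonzero point satisfies
\[|\vec z|\geq\alpha\qquad\text{or}\qquad|xy|\geq\kappa\alpha^{-k}.\]
For the first kind this follows by considering $\vec f\neq\vec0$ and $\vec f=\vec0$. For the second kind one considers $\vec r=\vec0$ and $\vec r\neq\vec0$. So these lattices have no nonzero points in $\alpha\cP_c^0$, where $c=\kappa\alpha^{-k-2}$. If $\eps$ and $\delta$ are small, lattices $\eps$-close to them have no nonzero points in $\cP_c$. Since $\alpha$ may be taken arbitrarily close to $1$, Theorem \ref{t:trajectory} gives the lower bound in Theorem \ref{t:lattices}, and the one in Theorem \ref{t:main} for $m=1$.

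Now let $n=1$. Apply Theorem \ref{t:trajectory}(i) to the transposed problem, with $E_\ast=\alpha^{-1}I$, and let $\Theta$ be the resulting column. Up to a permutation of the coordinates and a change of sign, the trajectory of $\La_{\Theta^\top}$ consists of the duals of the lattices $g_t\La_\Theta$. Duality interchanges the two kinds of split lattices and maps $\cK(\kappa,\alpha^{-1}I)$ onto $\cK(\kappa,\alpha I)$. Hence the preceding argument applies to $\Theta^\top$.

\section{Upper bounds}\label{sec:upper}

We use a packing inequality for arbitrary planar sets, for which we refer to M.\,Boshernitzan and V.\,Delecroix \cite{boshernitzan_delecroix}. We need only its asymptotic form, and recall the argument.

\begin{lemma}\label{l:packing}
  Let $c>0$ and $R\geq1$. Suppose that $N$ points of $[0,R]^2$ satisfy $|x-x'|\,|y-y'|\geq c$ pairwise. Then $N\leq R^2/(c\sqrt5)+O_c(R)$.
\end{lemma}

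\begin{proof}
  After an arbitrarily small perturbation the points are in general position. Consider the Delaunay triangles for the sup-norm, that is, the triples lying on the boundary of an empty square with sides parallel to the axes. Their interiors are disjoint. By Euler's formula there are $2N-O(N')$ of them, where $N'$ counts the points that are vertices of an empty quadrant. Such points form four monotone chains with steps $|x-x'|+|y-y'|\geq2\sqrt c$, so $N'=O_c(R)$.

  Let $Q_1,Q_2,Q_3$ be the values of $xy$ on the edge vectors of a Delaunay triangle. Its vertices lie on three different sides of a square, so one of these values, say $Q_3$, differs in sign from the other two. Its area $A$ therefore satisfies
  \[4A^2=(Q_1-Q_2)^2+Q_3^2-2Q_3(Q_1+Q_2)\geq5c^2.\]
  It remains to compare the total area with $R^2$.
\end{proof}

Suppose that $C^\ast(\bs,\br)>c$ along a sequence of weights with $\sigma_1,\rho_1\to1$. For the $\nu$-th of them choose a unimodular lattice $\La_\nu$ with $g_t\La_\nu\cap\cP_c=\{\vec0\}$ for $|t|\leq\nu$. By Mahler's compactness criterion these lattices have a limit point $\La$. None of the lattices $\diag(e^{-t},e^t,I)\La$, $t\in\R$, has a nonzero point in $\cP_c^0$. Thus every nonzero point of $\La$ with $|\vec z|<1$ has $|xy|\geq c$.

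By averaging, some translate of $[0,R)^2\times[0,1)^k$ contains at least $R^2$ points of $\La$. Applying Lemma \ref{l:packing} to their projections and letting $R\to\infty$, we get $c\leq1/\sqrt5$. This proves the upper bounds in Theorems \ref{t:main} and \ref{t:lattices}.

The upper bound in Corollary \ref{cor:sup} follows by Minkowski's classical argument. Let $m=1$. The set
\[\bigcup_{|t|\leq1}\big\{|x|<c(1+t),\ |y_i|<1-\rho_it\ \ (1\leq i\leq n)\big\}\]
is convex and symmetric, and it lies in $\bigcup_{|t|\leq1}g_{-t}\cP_c$. Its volume is
\[2^dc\int_{-1}^1\prod_i(1-\rho_it)\,dt\geq2^dc\int_{-1}^1(1-t)\,dt=2^{d+1}c.\]
For $c>1/2$ it contains a nonzero point of every unimodular lattice, so $C^\ast\leq1/2$. The case $n=1$ is the same with time reversed.

\section{Continued fractions acting on a torus}\label{sec:torus}

\subsection{Blocks and words}

Put
\[B(u,v)=\begin{pmatrix}1&u\\v&-1\end{pmatrix},\qquad M_a=\begin{pmatrix}a&1\\1&0\end{pmatrix}.\]
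Then
\begin{equation}\label{eq:cf}
  B(u,v)M_a=\diag(a+u,-v)\,B\Big(\frac1{a+u},\frac1v-a\Big).
\end{equation}
If $u=[0;a_0,a_{-1},\ldots]$ and $v=[0;a_1,a_2,\ldots]$, then by Perron's formula (see \cite{cusick_flahive}) the lattice $B(u,v)\Z^2$ is $\kappa$-admissible as soon as
\begin{equation}\label{eq:perron}
  [a_i;a_{i+1},\ldots]+[0;a_{i-1},a_{i-2},\ldots]\leq1/\kappa\qquad\text{for all }i.
\end{equation}

For part (i) of Theorem \ref{t:trajectory} we use two \emph{blocks}: $A_1$ consists of $1,1$ followed by $N$ twos, and $A_2$ consists of $1,1$ followed by $N+2$ twos. Here $N$ is even. In a bi-infinite concatenation of blocks the sum in \eqref{eq:perron} is less than $3$, unless $a_i$ is a $2$ adjacent to $1,1$. In that case it tends to $3$ as $N\to\infty$, because $[2;1,1,w]+[0;2,w]=3$ for every $w>0$. Given $\kappa<1/3$, we fix $N$ so large that \eqref{eq:perron} holds for all concatenations.

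For part (ii) we use the single block $1,1$. Then \eqref{eq:perron} holds with $\kappa=1/\sqrt5$.

A \emph{word} is a finite concatenation of blocks. For a word $A=a_1\ldots a_\ell$ of length $\ell$ put $M_A=M_{a_1}\cdots M_{a_\ell}\in\SL_2(\Z)$. Let $\cC\subset[1/3,1]$ be the set of numbers $[0;a_0,a_{-1},\ldots]$ such that $\ldots a_{-1}a_0$ is a concatenation of blocks. For $u\in[1/4,2]$ and a nonempty word $A$, formula \eqref{eq:cf} gives $(1,u)M_A=P\cdot(1,\tilde u)$ with
\begin{equation}\label{eq:word}
  (5/4)^\ell\leq P\leq4^\ell,\qquad\dist(\tilde u,\cC)\leq\tfrac12\dist(u,\cC).
\end{equation}

The rest of this section concerns part (i). Let $\Gamma$ be the semigroup of the matrices $M_A^{-1}$. Its two generators are hyperbolic and have no common eigenvector, so $\Gamma$ is Zariski dense in $\SL_2$. It acts by left multiplication on the torus $\T^{2\times k}=\R^{2\times k}/\Z^{2\times k}$.

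\subsection{Reaching an open set}

We rely on two deep results.

The first is a special case of the theorem of Y.\,Benoist and J.-F.\,Quint \cite{benoist_quint} on orbit closures. If a finitely generated subsemigroup of $\SL_s(\Z)$ has semisimple Zariski closure without compact factors, then the closure of each of its orbits in $\T^s$ is a finite union of cosets of a subtorus.

The second is strong approximation \cite{weisfeiler}: a Zariski dense subgroup of $\SL_2(\Z)$ has open closure in $\SL_2(\widehat\Z)$. A subsemigroup of a finite group is a group. Hence there is $N_0$ such that, modulo every integer, the image of $\Gamma$ contains the matrices
\begin{equation}\label{eq:unipotents}
  \begin{pmatrix}1&\pm N_0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\pm N_0&1\end{pmatrix}.
\end{equation}

\begin{lemma}\label{l:reach}
  For every nonempty open $\cO\subset\T^{2\times k}$ there is $Q_0$ with the following property. If $U\vec f\neq\vec0$ in $\T^2$ for all $\vec f\in\Z^k$ with $0<|\vec f|\leq Q_0$, then $\Gamma U$ meets $\cO$.
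\end{lemma}

\begin{proof}
  The closure $Y$ of $\Gamma U$ is a finite union of cosets of a subtorus $Y_0$. This subtorus is $\Gamma$-invariant, so by Zariski density it is $\SL_2(\Z)$-invariant. The finite set $Y/Y_0$ is permuted by a hyperbolic automorphism of the quotient torus, so it consists of torsion points. The action of a matrix on these points depends only on its class modulo some integer. Therefore $Y$ is invariant under the matrices \eqref{eq:unipotents}, and it suffices to move $U$ into $\cO$ by means of them.

  Call $\vec w\in\T^k$ \emph{$R$-free} if $\vec w\cdot\vec f\neq0$ for all integer $\vec f$ with $0<|\vec f|\leq R$. For a given radius there is $R$ such that, whenever $\vec w$ is $R$-free, the multiples of $N_0\vec w$ meet every ball of that radius. To see this, approximate a bump function by a trigonometric polynomial and average its translates over the closed group generated by $N_0\vec w$.

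  Choose balls $\cO_1,\cO_2\subset\T^k$ such that every matrix with first row in $\cO_1$ and second row in $\cO_2$ lies in $\cO$. Let $R_1$ correspond to the radius of $\cO_1$. Shrink $\cO_2$ so that all its points are $R_1$-free, and let $R_2$ correspond to its new radius. Put $J=(2R_2+1)^k$ and $Q_0=JN_0R_2$.

  Let $\vec w_1,\vec w_2$ be the rows of $U$. One of the points $\vec w_1+jN_0\vec w_2$, $0\leq j\leq J$, is $R_2$-free. Otherwise two of them, with indices $j\neq j'$, would be annihilated by the same $\vec f$, and then $(j-j')N_0\vec f$ would annihilate both rows. So we can make the first row $R_2$-free. Next we move the second row into $\cO_2$, which makes it $R_1$-free. Finally we move the first row into $\cO_1$.
\end{proof}

\subsection{Avoiding rational relations}

We shall apply Lemma \ref{l:reach} infinitely often with words of bounded length. For this, $U$ must be kept away from the exceptional set. Fix a compact neighbourhood $\cE$ of $E_\ast$ in $\GL_k(\R)$ and a number $Q>0$. For $E\in\cE$ let $H(U,E)$ be the infimum of those $H$ for which
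\begin{equation}\label{eq:height}
  H\,|\vec r+U\vec f|+|E\vec f|\geq Q\qquad\text{for all nonzero }(\vec r,\vec f)\in\Z^d.
\end{equation}
Let $\langle\,\cdot\,\rangle$ denote the distance to $\Z^2$. Then $H(U,E)$ is the largest of $Q$ and the ratios
\begin{equation}\label{eq:ratios}
  \frac{Q-|E\vec f|}{\langle U\vec f\rangle},\qquad\vec f\in\Z^k,\quad0<|E\vec f|<Q.
\end{equation}
The proof of the next lemma follows the method of A.\,Eskin and G.\,A.\,Margulis \cite{eskin_margulis}.

\begin{lemma}\label{l:return}
  There is $H_0=H_0(Q)$ such that for all $H_1$ and $\ell_0$ there is $\ell_1$ with the following property. If $E\in\cE$ and $H(U,E)\leq H_1$, then $H(M_A^{-1}U,E)\leq H_0$ for some word $A$ of length between $\ell_0$ and $\ell_1$.
\end{lemma}

\begin{proof}
  The words $A_1A_1A_2$, $A_1A_2A_1$, $A_2A_1A_1$ give three hyperbolic elements of $\Gamma$ with the same eigenvalues and distinct contracting lines. Every nonzero vector makes an angle bounded away from zero with at least two of these lines. So, raising the three elements to a common large power, we get $\gamma_1,\gamma_2,\gamma_3\in\Gamma$ with $\prod_i|\gamma_i\vec w|\geq2|\vec w|^3$ on $\R^2$. Expanding in $s$ at $s=0$, we find $s>0$ and $\vartheta<1$ such that $\frac13\sum_i|\gamma_i\vec w|^{-s}\leq\vartheta|\vec w|^{-s}$ for $\vec w\neq\vec0$. Hence there is $b$ such that
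  \[\frac13\sum_i\langle\gamma_i\vec w\rangle^{-s}\leq\vartheta\langle\vec w\rangle^{-s}+b\qquad\text{for all nonzero }\vec w\in\T^2.\]
  Indeed, near the origin this is the previous inequality, and away from it the left hand side is bounded.

  Let $F(U)$ be the sum of the $s$-th powers of the ratios \eqref{eq:ratios}. Their number is bounded in terms of $Q$, uniformly in $E\in\cE$. Thus $\min_iF(\gamma_iU)\leq\vartheta F(U)+b'$ with $b'=b'(Q)$, while the initial value of $F$ is bounded in terms of $Q$ and $H_1$. Apply the minimising $\gamma_i$ repeatedly. After a bounded number of steps we have $F\leq1+b'/(1-\vartheta)$, and this inequality persists afterwards.
\end{proof}

\section{Proof of Theorem \ref{t:trajectory}}\label{sec:construction}

We first prove part (i). Let $\eta>0$ be small and put $L=\log(1/\eta)$. Throughout, $\delta\leq1/4$, and the constants implied by $O(\cdot)$ depend only on $k$ and $E_\ast$. We write $\vec e_i$ for standard basis vectors. For $1\leq l\leq k$ put
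\[\cO_l=\big\{U\in\R^{2\times k}\ \big|\ \|U-\eta\,\vec e_1\vec e_l^\top\|<\eta^2\big\}.\]
All our switches will have $U\in\cO_l$ and $W=\pm\vec e_i\vec e_1^\top$.

\subsection{Choice of parameters}

Take $Q_0$ from Lemma \ref{l:reach}, valid for the images of all the $\cO_l$ in the torus. Put
\[Q=2\max\big\{|E\vec f|\ \big|\ E\in\cE,\ |\vec f|\leq Q_0\big\},\]
and take $H_0$ from Lemma \ref{l:return}. If $H(U,E)\leq H_0$, then $\langle U\vec f\rangle\geq Q/(2H_0)$ for $0<|\vec f|\leq Q_0$. These inequalities define a compact subset of the torus. By Lemma \ref{l:reach}, finitely many words suffice to move each of its points into each $\cO_l$. After any of these words is applied, \eqref{eq:height} holds with a constant $H_2=H_2(\eta)$.

For a switch of the type just described, with $E\in\cE$, formulas \eqref{eq:switch} give $|\xi|\leq2|\xi'|$ and $|E\vec f|\leq|E'\vec f'|+c_0|\xi|$, where $c_0=O(1)$. Hence
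\begin{equation}\label{eq:height_switch}
  H(U',E')\leq2\big(H(U,E)+c_0\big).
\end{equation}
Since $m=1$, the diagonal entries of $D_t$ are at least $1$ for $t\geq0$, so
\begin{equation}\label{eq:height_drift}
  H(U,D_tE)\leq H(U,E).
\end{equation}

Fix $U_\ast$ such that $U_\ast\vec f\notin\Z^2$ for all nonzero $\vec f\in\Z^k$. Choose $H_1\geq2(H_2+c_0)$ so large that $H\leq H_1$ near $(U_\ast,E_\ast)$. Choose $\ell_0$ with $(5/4)^{\ell_0}\geq2e^{2L}$. Applying Lemma \ref{l:return} and then one of the finitely many words above, we obtain $\ell_2=\ell_2(\eta)$ with the following property:
\begin{quote}
  $(\ast)$\quad if $E\in\cE$, $H(U,E)\leq H_1$ and $1\leq l\leq k$, then there is a word $A$ of length between $\ell_0$ and $\ell_2$ such that $M_A^{-1}U$ is congruent modulo $1$ to some $\tilde U\in\cO_l$, and $H(\tilde U,E)\leq H_2$.
\end{quote}
Finally, put $\tau_\ast=2\log(2\cdot4^{\ell_2})$, and choose $\delta$ so small that
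\begin{equation}\label{eq:slow}
  \|D_t-I\|\leq\eta^2\qquad\text{for }|t|\leq\tau_\ast.
\end{equation}
From now on the weights are fixed.

\subsection{The sequence of words}\label{sec:words}

We construct quadruples $(\lambda_j,u_j,U_j,E_j)$, $j\geq0$, such that
\begin{equation}\label{eq:state}
  |\lambda_j-1|\leq K\eta,\qquad\dist(u_j,\cC)\leq K\eta,\qquad\|E_j-E_\ast\|\leq\sqrt\eta,
\end{equation}
and $H(U_j,E_j)\leq H_1$. Here $K=O(1)$ is a sufficiently large constant.

By a theorem of D.\,Kleinbock and B.\,Weiss \cite{kleinbock_weiss_dirichlet}, the sets $\{g_t\La_\Theta\mid\Theta\in[0,1]^n\}$ equidistribute in the space of unimodular lattices as $t\to\infty$. In particular, they meet any given nonempty open set for large $t$. The blocks $B,U,E,S$ with $|\det B\det E|=1$ are local coordinates on that space. So there are $t_0$ and $\Theta_0$ such that
\begin{equation}\label{eq:start}
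  g_{t_0}\La_{\Theta_0}=\La(B,U_0,E_0,S),
\end{equation}
where $\|S\|\leq1$, the first row of $B$ is $\lambda_0(1,u_0)$, and the required conditions hold for $j=0$.

Suppose the $j$-th quadruple is given, and put $X=E_j-E_\ast$. Let $(i,l)$ be the position of an entry of $E_j^\top X$ of the largest absolute value. Put $W_j=\pm\vec e_i\vec e_1^\top$, with the sign opposite to that of this entry. For this $l$ take a word $A^{(j)}$ and a matrix $\tilde U_j\in\cO_l$ from $(\ast)$. Write $(1,u_j)M_{A^{(j)}}=P_j\cdot(1,\tilde u_j)$, and put
\[\tau_j=\sigma_1^{-1}\log(\lambda_jP_j),\qquad t_{j+1}=t_j+\tau_j.\]
By \eqref{eq:word} we have $2L\leq\tau_j\leq\tau_\ast$. Define
\[\begin{aligned}
  \lambda_{j+1}(1,u_{j+1})&=(1,\tilde u_j)(I-\tilde U_jW_j),\\
  U_{j+1}&=(I-\tilde U_jW_j)^{-1}\tilde U_j,\\
  E_{j+1}&=D_{\tau_j}E_j(I-W_j\tilde U_j)^{-1}.
\end{aligned}\]

Let us check the conditions. We have $\lambda_{j+1}=1+O(\eta)$ and $u_{j+1}=\tilde u_j+O(\eta)$. Together with \eqref{eq:word}, this gives the first two inequalities in \eqref{eq:state}. By \eqref{eq:slow},
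\begin{equation}\label{eq:feedback}
  E_{j+1}=E_j\pm\eta E_j\vec e_i\vec e_l^\top+O(\eta^2).
\end{equation}
The scalar product of $X$ and $E_j\vec e_i\vec e_l^\top$ is the chosen entry of $E_j^\top X$. Therefore
\[\|E_{j+1}-E_\ast\|^2\leq\|X\|^2-c_1\eta\|X\|+c_2\eta^2,\]
where $c_1,c_2>0$ depend only on $k$ and $E_\ast$. The right hand side is convex in $\|X\|$, and for small $\eta$ it is at most $\eta$ both at $\|X\|=0$ and at $\|X\|=\sqrt\eta$. This gives the third inequality. The bound $H(U_{j+1},E_{j+1})\leq H_1$ follows from $(\ast)$, \eqref{eq:height_drift} and \eqref{eq:height_switch}.

\subsection{The sequence of lattices}\label{sec:lattices}

Now that all the words have been chosen, put $v_j=[0;A^{(j)}A^{(j+1)}\ldots]$. We construct unimodular lattices
\begin{equation}\label{eq:form}
  \La_j=\La(B_j,U_j,E_j,S_j),\qquad B_j=\diag(\lambda_j,\mu_j)B(u_j,v_j),\qquad S_j\vec e_1=\vec0.
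\end{equation}
Unimodularity and \eqref{eq:state} force $\mu_j^{\pm1}=O(1)$.

Consider the shear
\begin{equation}\label{eq:shear}
  (x,y,\vec z)\mapsto(x,\,y+sx,\,\vec z+x\vec a).
\end{equation}
It adds $s$ times the first row of $B$ to the second row, and adds $\vec a-sS\vec e_2$ to the first column of $S$. It leaves $U$, $E$ and $S\vec e_2$ unchanged. The rows $(1,u_0)$ and $(v_0,-1)$ are independent, so a shear $n_0$ takes the lattice \eqref{eq:start} to a lattice $\La_0$ of the form \eqref{eq:form}.

Suppose $\La_j$ is given. By \eqref{eq:basis}, \eqref{eq:flow} and \eqref{eq:cf},
\[g_{\tau_j}\La_j=\La\big(\tilde B,\tilde U_j,D_{\tau_j}E_j,\tilde S\big),\qquad\tilde B=\diag(1,\tilde\mu)B(\tilde u_j,v_{j+1}),\]
where $\tilde\mu^{\pm1}=O(1)$ and $\|\tilde S\|\leq e^{-\tau_j/2}\|S_j\|$. Apply Lemma \ref{l:switch} with $W=W_j$. This produces $U_{j+1}$ and $E_{j+1}$, changes $\tilde B$ by $O(\eta)$, and changes $\tilde S$ by $O(1)$. A shear $n_{j+1}$ with $s=O(\eta)$ then restores the form \eqref{eq:form}, and we put
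\[\La_{j+1}=n_{j+1}g_{\tau_j}\La_j.\]
Since $\|S_{j+1}\|\leq\frac12\|S_j\|+O(1)$, all the $S_j$ are $O(1)$. Hence $n_j=O(1)$ for $j\geq1$.

For $t\geq0$ we have
\begin{equation}\label{eq:contract}
  \|g_{-t}n_jg_t-I\|\leq e^{-t/2}\|n_j-I\|.
\end{equation}
Therefore the lattices $g_{-t_j}\La_j$ converge to a unimodular lattice $\La$, and for $t_j\leq t<t_{j+1}$
\begin{equation}\label{eq:shadow}
  g_t\La=\Big(\prod_{i>j}g_{t-t_i}n_ig_{t_i-t}\Big)g_{t-t_j}\La_j=\Big(I+O\big(e^{-(t_{j+1}-t)/2}\big)\Big)g_{t-t_j}\La_j.
\end{equation}
In the product, later factors stand to the left. The shears \eqref{eq:shear} form a closed group normalised by $g_t$. So $\La$ is the image of $\La_{\Theta_0}$ under a shear, that is, $\La=\La_\Theta$ for some $\Theta\in\R^n$.

\subsection{Closeness to split lattices}\label{sec:closeness}

Let $j\geq1$, and choose $u_j'\in\cC$ within $K\eta$ of $u_j$. Put $B_j'=\diag(\lambda_j,\mu_j)B(u_j',v_j)$. The lattice $B_j'\Z^2$ is $\kappa$-admissible. The matrices $B_j$ and $B_j'$ have the same second row, so $B_j(B_j')^{-1}$ is upper triangular and equals $I+O(\eta)$. It follows that
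\begin{equation}\label{eq:planar}
  h_tB_j=(I+O(\eta))\,h_tB_j'\qquad\text{for all }t\geq0.
\end{equation}
Below, whenever we alter a lattice by a matrix close to $I$, we restore unimodularity by rescaling $y$. This preserves admissibility.

\paragraph{Times far from a switch.}
Let $t_j+L/10\leq t\leq t_{j+1}-L/10$. By \eqref{eq:flow} and $S_j\vec e_1=\vec0$,
\[g_{t-t_j}\La_j=\La\big(h_{t-t_j}B_j,\ U_j,\ E_\ast+O(\sqrt\eta),\ O(\eta^{1/20})\big).\]
By \eqref{eq:shadow} and \eqref{eq:planar}, the lattice $g_t\La$ is $O(\eta^{1/20})$-close to a split lattice of the first kind.

\paragraph{Times near a switch.}
Since $\tau_j\geq2L$, formula \eqref{eq:shadow} shows that $g_{t_j}\La$ is $O(\eta)$-close to $\La_j$. Moreover, $U_j=O(\eta)$, while $B_j$ and $S_j$ are $O(1)$. Hence $g_{t_j}\La$ is $O(\sqrt\eta)$-close to a split lattice $\La'$ of the second kind.

Let $|t-t_j|\leq L/10$. Conjugation by $g_{t-t_j}$ multiplies the error by at most $e^{L/5}=\eta^{-1/5}$. By \eqref{eq:flow} and \eqref{eq:slow}, the lattice $g_{t-t_j}\La'$ is $O(\eta^2)$-close to another split lattice of the second kind. So $g_t\La$ is $O(\eta^{3/10})$-close to that lattice.

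\medskip

The two cases cover all $t\geq t_1$. Taking $\eta$ small enough in terms of $\eps$, we obtain part (i).

\subsection{Proof of part (ii)}

Now the only block is $1,1$. So $\cC$ consists of the single point $v=(\sqrt5-1)/2$, and all the $v_j$ equal $v$. Thus the inductions of Sections \ref{sec:words} and \ref{sec:lattices} can be run together, starting from any unimodular lattice that satisfies \eqref{eq:state} and \eqref{eq:form} with $S_0=0$. The function $H$ is not needed. We only have to replace $(\ast)$, and for this we use the additional shears
\begin{equation}\label{eq:extra}
  (x,y,\vec z)\mapsto(x,\,y+\vec b\cdot\vec z,\,\vec z),\qquad|\vec b|\leq\eta^3.
\end{equation}

Put $\vec s=S_j\vec e_2$ and $\beta=1+\vec b\cdot\vec s$. On $\La_j$ we have $\vec z=E_j\vec f+y\vec s$. Hence \eqref{eq:extra} takes $\La_j$ to the lattice with blocks
\[\diag(1,\beta)B_j,\quad U_j+\beta^{-1}B_j^{-1}\vec e_2\vec b^\top E_j,\quad(I-\beta^{-1}\vec s\vec b^\top)E_j,\quad\beta^{-1}S_j.\]
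This lattice again has the form \eqref{eq:form}, with the same $\lambda_j$ and $u_j$, and each block has changed by $O(\eta^3)$. As $\vec b$ varies, the row $\beta^{-1}\vec b^\top E_j$ covers a ball about the origin of radius comparable with $\eta^3$. So the columns of $U_j$ can be moved independently along segments parallel to $(-u_j,1)^\top$, of length comparable with $\eta^3$.

If $A$ consists of $\ell$ ones, then $M_A^{-1}(-u_j,1)^\top=P_j\cdot(-\tilde u_j,1)^\top$. As $\ell\to\infty$, we have $P_j\to\infty$ and $\tilde u_j\to v$, uniformly in $u_j$. A line of irrational slope is dense in $\T^2$. So there is an even $\ell_2=\ell_2(\eta)\geq\ell_0$ such that, for the word of length $\ell_2$ and any given $l$, a suitable $\vec b$ brings $M_A^{-1}U_j$ into $\cO_l$ modulo $1$. We define $\tau_\ast$ and $\delta$ from this $\ell_2$.

We apply such a shear at the beginning of each step and include it in $n_j$. The change in $E_j$ is absorbed by the error term in \eqref{eq:feedback}. Inequality \eqref{eq:contract} still holds, since $\sigma_1-\delta\geq1/2$ and $\rho_1-\delta\geq1/2$. The rest of Sections \ref{sec:words}--\ref{sec:closeness} applies with $\kappa=1/\sqrt5$, except that $\La$ need not be of the form $\La_\Theta$. This completes the proof of Theorem \ref{t:trajectory}, and with it the proofs of Theorems \ref{t:main} and \ref{t:lattices}.

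\section{The gap between $1/3$ and $1/\sqrt5$}\label{sec:gap}

The two parts of Theorem \ref{t:trajectory} differ only in how $U$ is returned to a neighbourhood of the origin. For general lattices this is done by the shears \eqref{eq:extra}. They do not preserve the family of lattices $\La_\Theta$, so for vectors we steer $U$ by choosing partial quotients instead. This requires two blocks that can be concatenated freely, and by Markov's theorem no such pair exists for $\kappa>1/3$.

We do not know whether $C(\bs,\br)$ tends to $1/\sqrt5$ as $\sigma_1,\rho_1\to1$. If it does not, then by Theorem \ref{t:lattices} Davenport's equality $C=C^\ast$ fails for some weights. Our value of $\delta$ in Theorem \ref{t:main} is not effective. It would be of interest to make it explicit, and to extend that theorem to $m,n\geq2$.

\end{document}
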